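\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\eword}{\varepsilon}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\td}{\mathtt{d}}
\newcommand{\fam}{\mathcal{P}}
\newcommand{\npclass}{\mathsf{NP}}

\begin{document}

\title{Unbordered Words in Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word is unbordered if none of its non-empty proper prefixes is also a suffix. It is decidable whether a finite automaton accepts an unbordered word, and undecidable whether a context-free grammar generates a bordered word. We show that it is decidable whether a context-free grammar generates an unbordered word. More generally, the unbordered words of a context-free language have an effectively semilinear Parikh image, although they need not form a context-free language. Both results follow from a structure theorem: every word of a context-free language can be permuted, without leaving the language and without creating a border, into a word of a fixed and computable bounded language. The decision problem is $\npclass$-hard already for finite context-free languages, and it is undecidable for EDT0L languages.
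\end{abstract}

\section{Introduction}

A \emph{border} of a word is a non-empty proper prefix that is also a suffix. Borders describe how a word can overlap with itself, which makes them a basic notion in string matching, in the theory of codes and in combinatorics on words. The bordered words are exactly the words of the form $xyx$ with $x \neq \eword$. Hence, they are described by one of the simplest patterns with a repeated variable.

Anderson, Loftus, Rampersad, Santean and Shallit~\cite{ALRSS} investigate whether a given regular language contains a word that has such a property, or a word that lacks it. They treat palindromes, powers, patterns and borders. In particular, they prove that an $n$-state automaton that accepts an unbordered word accepts one of length at most $6n+1$. They also show that it is decidable whether infinitely many unbordered words are accepted.

For context-free languages, asking for a word that \emph{has} a repetition quickly leads to undecidability. Rampersad and Shallit~\cite{RS} show this for squares. Essentially the same argument applies to borders: if $L_1, L_2$ are context-free and $\$, \#$ are new letters, then $\$L_1\#\$L_2\#$ contains a bordered word if and only if $L_1 \cap L_2 \neq \emptyset$. Languages in which \emph{all} words are palindromes, or all words are powers, are studied in~\cite{HKK} and~\cite{IK}, respectively.

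\subsection{Aim of this Paper}

These results leave one of the four questions about borders unanswered.
\begin{quote}
Is it decidable whether a context-free grammar generates an unbordered word?
\end{quote}
To the best of our knowledge, neither a decision procedure nor an undecidability proof was known. Closure properties do not help, since the unbordered words do not form a context-free language~\cite{RSW}. Moreover, the question is an inclusion problem for a language with a repeated variable, and such problems can be undecidable even if only one variable is used~\cite{Frey}.

We answer the question in the affirmative. We also decide whether there are infinitely many unbordered words, and we determine how often each letter can occur in them.

\subsection{Pumping and Bounded Sublanguages}\label{sec:known}

Two standard tools suggest themselves, and each of them fails on its own.

The first tool is pumping. A long word without regularities is unlikely to have a long border (see~\cite{Nielsen} for the exact count), so one would like to pump such a word into a derivation. However, pumping changes two places at once, and the second change may create a border.

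\begin{example}\label{ex:threshold}
The language of all words $\tb\ta^i x \# \tb \ta^j$ with $i, j \geq 1$ and $x \in \{\tc,\td\}^i$ is context-free. Such a word is unbordered if and only if $i < j$. Making $x$ longer also increases $i$, which eventually creates the border $\tb\ta^j$.
\end{example}

The second tool is the fact that every context-free language has a bounded sublanguage with the same Parikh image~\cite{LL,GMM}. On bounded languages, borders can be described in Presburger arithmetic. However, the sublanguage may miss the unbordered words. For instance, $\ta^+\tb^*\ta^+ \cup \ta\tb^* \cup \tb^*$ has the same Parikh image as $\{\ta,\tb\}^*$, but all its words with at least two occurrences of $\ta$ are bordered.

\subsection{Technical Contributions}

Our main technical result is that the bounded sublanguage can be chosen such that it respects borders (Theorem~\ref{thm:bounded}). It follows that the unbordered words of a context-free language have an effectively semilinear Parikh image (Theorem~\ref{thm:main}). This remains true if only the borders from a given context-free language are forbidden. Theorem~\ref{thm:lower} complements these results by two lower bounds.

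The proof does not add anything to a derivation. It removes pumps and spends their letters on a randomly chosen factor, which we call a \emph{marker}. The marker is placed so close to one end of the word that all borders not reaching it were present before. With positive probability, no other border exists. The distinction between commuting and non-commuting pumps that we use goes back to Ginsburg and Spanier~\cite{GS64}. For finite automata, non-commuting cycles are used to rule out overlaps in the decision procedure for negated string containment of~\cite{HHHL}.

\section{Preliminaries}\label{sec:prelim}

Let $\mathbb{N} = \{0,1,2,\ldots\}$ and let $\Sigma$ be a finite alphabet. For a word $w$, we write $w[i]$ for its $i^{\text{th}}$ letter and $w[i..j]$ for the factor from position $i$ to position $j$. The vector $\Psi(w) \in \mathbb{N}^\Sigma$ counts the letters of $w$, and $w'$ is a \emph{permutation} of $w$ if $\Psi(w') = \Psi(w)$. An integer $p \geq 1$ is a \emph{period} of $w$ if $w[i] = w[i+p]$ whenever both positions exist. If $w$ has a border of length $\ell$, then $|w| - \ell$ is a period of $w$.

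\subsection{Blocks}

An \emph{$r$-block} is a word that has a period of at most $r$. In particular, every word of length at most $r$ is an $r$-block. By $\kappa_r(w)$, we denote the least number of $r$-blocks whose concatenation is $w$. This number is invariant under reversal, it satisfies $\kappa_r(xy) \leq \kappa_r(x) + \kappa_r(y)$, and it does not grow if we pass to a factor or increase $r$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item If $w$ has two factors that are not $r$-blocks and that share at most one position, then $\kappa_r(w) \geq 3$.
\item For $j \geq 1$, a word $w$ has at most $\kappa_r(w)(r+j)$ distinct factors of length $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A factorisation into $r$-blocks must cut each of the two factors between two of its letters, and these cuts are different. For the second statement, each block contains at most $r$ distinct factors of length $j$, and each cut is crossed by fewer than $j$ factors of that length.
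\end{proof}

\subsection{Contexts and Pumps}

Grammars are in Chomsky normal form; the empty word plays no role in our constructions. A \emph{context} from a nonterminal $A$ to a nonterminal $A'$ is a derivation $A \Rightarrow^* xA'y$ with $x,y \in \Sigma^*$. The words $x$ and $y$ are its \emph{left half} and its \emph{right half}, and its \emph{weight} $\psi$ is the pair $(\Psi(x),\Psi(y))$. Any two inner nodes on a path of a derivation tree delimit a context.

A context from $A$ to $A$ is a \emph{pump at $A$}. Pumps at $A$ with halves $(x,y)$ and $(x',y')$ can be composed to a pump with halves $(xx',y'y)$, and their weights add up. We obtain a valid derivation tree if we delete a pump, or if we replace a context by another one with the same two nonterminals.

Given a set of marked leaves, a \emph{fork} is a node that has marked leaves below both of its children.

\subsection{Bounded Languages}

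A language is \emph{bounded} if it is contained in $w_1^* w_2^* \cdots w_k^*$ for some words $w_1,\ldots,w_k$. For all $c, D \geq 1$, the language
\[
B_{c,D} = \{w \in \Sigma^* \mid \kappa_c(w) \leq D\}
\]
is effectively regular and bounded, and it is closed under taking factors. Conversely, every bounded language is contained in some $B_{c,c}$.

A set of vectors is \emph{semilinear} if it is a finite union of sets of the form $b + \mathbb{N}p_1 + \cdots + \mathbb{N}p_s$. The semilinear sets are effectively the sets definable in Presburger arithmetic~\cite{GS66}. Apart from standard closure properties, we need the following two results.

\begin{lemma}[\cite{Parikh} and \cite{LL,GMM}]\label{lem:cited}
Given a context-free language $L$, one can compute a semilinear representation of $\Psi(L)$. One can also compute words $w_1,\ldots,w_k$ with $\Psi(L \cap w_1^* \cdots w_k^*) = \Psi(L)$.
\end{lemma}

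\section{Detecting Unbordered Words}\label{sec:detect}

For languages $L$ and $R$, let $U_R(L)$ be the set of words of $L$ that have no border in $R$. Thus, $U_{\Sigma^+}(L)$ is the set of unbordered words of $L$. Our main result is the following.

\begin{theorem}\label{thm:main}
Given context-free languages $L$ and $R$, one can compute a semilinear representation of $\Psi(U_R(L))$. In particular, it is decidable whether a context-free grammar generates an unbordered word, and whether it generates infinitely many.
\end{theorem}

We first record two limits to possible improvements. Recall that an \emph{EDT0L language} consists of the terminal words that can be obtained from a start word by repeatedly applying morphisms from a finite set.

\begin{theorem}\label{thm:lower}
Deciding whether a language over three letters contains an unbordered word is
\begin{itemize}
\item $\npclass$-hard for context-free grammars, even if the language is finite, and
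\item undecidable for EDT0L languages.
\end{itemize}
\end{theorem}

\begin{proof}
Let $s_1,\ldots,s_k,T$ be positive integers, written in binary, that form an instance of \textsc{Subset Sum}. We use the rules
\[
S \to \ta^{T+1} X_1 \tb \ta^{2T} \tb, \qquad
X_j \to \ta^{s_j} X_{j+1} \ta^{2s_j} \mid X_{j+1}, \qquad
X_{k+1} \to \tb\ta^{2T}\tb\#,
\]
where $1 \leq j \leq k$ and the powers of $\ta$ are produced by repeated doubling. The grammar has polynomial size and generates the words
\[
\ta^{i+T+1}\,\tb\,\ta^{2T}\,\tb\,\#\,\ta^{2i}\,\tb\,\ta^{2T}\,\tb,
\]
where $i$ ranges over the subset sums. A border ends with $\tb$ and cannot contain the unique $\#$, which leaves two candidates. The prefix $\ta^{i+T+1}\tb$ is a suffix if and only if $i < T$. The prefix $\ta^{i+T+1}\tb\ta^{2T}\tb$ is a suffix if and only if $i > T$. Hence, the word is unbordered if and only if $i = T$.

Next, let $f$ be an integer polynomial in $k$ variables. We write $1 - f^2 = P - Q$, where $P$ and $Q$ have non-negative coefficients and $P$ has a positive constant term. For $\bar{n} \in \mathbb{N}^k$, the word $\ta^{P(\bar{n})}\tb\#\ta^{Q(\bar{n})}\tb$ is unbordered if and only if $P(\bar{n}) > Q(\bar{n})$, i.\,e., if and only if $f(\bar{n}) = 0$.

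These words form an EDT0L language. We use the monomials up to the degrees of $P$ and $Q$ as auxiliary letters, and we write a polynomial as a list of monomials with repetitions. The start word is $P\tb\#Q\tb$. The $j^{\text{th}}$ morphism increases the $j^{\text{th}}$ variable by one and expands the result. A final morphism maps the constant monomial to $\ta$ and erases all other monomials. The claim now follows from the undecidability of Hilbert's tenth problem~\cite{Mat}.
\end{proof}

Theorem~\ref{thm:main} rests on the following structure theorem, which is proven in Section~\ref{sec:removing}.

\begin{theorem}\label{thm:bounded}
Given a context-free language $L$, one can compute $c$ and $D$ with the following property. Every $w \in L$ has a permutation $w' \in L \cap B_{c,D}$ such that every border of $w'$ is a border of $w$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
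Let $B = B_{c,D}$ be given by Theorem~\ref{thm:bounded}. Then $\Psi(U_R(L)) = \Psi(U_R(L \cap B))$. We compute words with $B \subseteq w_1^* \cdots w_k^*$, and we write $W(\bar{e}) = w_1^{e_1}\cdots w_k^{e_k}$ for $\bar{e} \in \mathbb{N}^k$.

For a context-free language $M$, the set $\{\bar{e} \mid W(\bar{e}) \in M\}$ is effectively semilinear. To see this, take the inverse image of $M$ under the morphism $a_i \mapsto w_i$, intersect it with $a_1^* \cdots a_k^*$, and apply Lemma~\ref{lem:cited}. We use this for $M = L \cap B$ and for $M = R$.

The length and the Parikh vector of $W(\bar{e})$ are linear in $\bar{e}$. The statement $W(\bar{e})[i] = a$ is Presburger definable: it says in which power $w_j^{e_j}$ position $i$ lies, and what its offset is modulo $|w_j|$. By quantifying over positions, we can therefore express that $W(\bar{f})$ is a border of $W(\bar{e})$. Since $B$ is closed under factors, every border of a word from $B$ has the form $W(\bar{f})$. Consequently, $\Psi(U_R(L \cap B))$ is effectively Presburger definable. Finally, a language is empty (or finite) if and only if its Parikh image is.
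\end{proof}

Theorem~\ref{thm:bounded} also tells us what a context-free language without unbordered words looks like.

\begin{corollary}
If all words of a context-free language are bordered, then their shortest borders form a bounded language.
\end{corollary}

\begin{proof}
For $w \in L$, the word $w'$ has a border. It belongs to $B_{c,D}$ and it is a border of $w$. The shortest border of $w$ is a prefix of it, and thus also belongs to $B_{c,D}$.
\end{proof}

\section{Removing Borders}\label{sec:removing}

We fix a grammar with $n$ nonterminals that generates $L \setminus \{\eword\}$. Before going into the details, we outline the proof of Theorem~\ref{thm:bounded}.

If $w$ consists of few blocks, then there is nothing to do. Otherwise, we first rearrange $w$ such that it consists of a bounded number of blocks, while a prefix and a suffix with many blocks stay in place (Subsection~\ref{sec:normal}). This creates no short borders, but it may create long ones. A random marker of length $\Theta(K)$ destroys all long borders, provided that the rest of the word has far fewer than $2^{K/3}$ factors of that length (Subsection~\ref{sec:marker}). The marker can be built from the letters of $O(K)$ similar pumps (Subsection~\ref{sec:switches}). Finally, such pumps can be found within the first $K^{O(1)}$ blocks (Subsection~\ref{sec:finding}). Since this bound is polynomial in $K$, a large enough constant $K$ meets all requirements at once.

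\subsection{Reducing the Number of Blocks}\label{sec:normal}

\begin{lemma}\label{lem:normal}
Given $r \geq 1$, one can compute $c \geq r$ with the following properties.
\begin{enumerate}
\item Every context can be replaced by a context with the same nonterminals and the same weight, both halves of which belong to $B_{c,c}$. A half that is an $r$-block is left unchanged.
\item Let $w = \alpha m \omega \in L$ with $\alpha \neq \eword$ and $\kappa_r(\alpha), \kappa_r(\omega) \leq s$. Then $w$ has a permutation $\bar{w} = \alpha m' \omega \in L$ with $\kappa_c(\bar{w}) \leq 20cs$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $A$ and $A'$, we encode a context $A \Rightarrow^* xA'y$ by $x$ followed by a copy of $y$ over a disjoint alphabet. The encodings form a context-free language. For each of the two halves, we either impose no restriction, or we require it to be a prefix of $ppp\cdots$ for a fixed word $p$ with $1 \leq |p| \leq r$. This yields finitely many context-free languages. We apply Lemma~\ref{lem:cited} to each of them, and we choose $c \geq r$ such that $B_{c,c}$ contains both halves of every encoding in the resulting bounded languages. A prefix of $ppp\cdots$ is determined by its length, so the first statement follows.

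For the second statement, we factorise $\alpha$ and $\omega$ into at most $s$ many $r$-blocks each. In a derivation tree of $w$, we mark the first and the last letter of each of these blocks, which gives at most $4s$ marked leaves. Consider the contexts that start at the root or at a child of a fork, and that lead down to the next fork or to the parent of a marked leaf. There are at most $8s$ of them, and their halves partition the unmarked positions.

A half that meets $\alpha$ or $\omega$ contains no marked position, so it is a factor of an $r$-block. Hence, if we replace all these contexts according to the first statement, then $\alpha$ and $\omega$ stay in place. The new word consists of at most $4s$ letters and at most $16s$ words from $B_{c,c}$.
\end{proof}

\subsection{Random Markers}\label{sec:marker}

The next lemma does not refer to grammars. In our application, $x_0,y_0$ and $x_1,y_1$ will be the halves of two pumps. We then have to control not only the marker, but also its mirror image further to the right.

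\begin{lemma}\label{lem:marker}
Let $x_0 \neq x_1$ be words of the same length $\lambda$ with longest common prefix $z$, and let $y_0,y_1$ be words of the same length $\mu \geq 0$. Let $r \geq 15\lambda^2$, and let $u,m,v$ be words with $\kappa_r(u) \geq 2$ and $\kappa_r(v) \geq 3$. For $K \geq 1$ and $\xi \in \{0,1\}^K$, we set
\[
W_\xi = u\; x_{\xi_1} x_{\xi_2} \cdots x_{\xi_K}\; m\; y_{\xi_K} \cdots y_{\xi_2} y_{\xi_1}\; v .
\]
Let $F$ be the number of words of length $K\lambda$ that occur in $m$ or in $v$. If
\begin{equation}\label{eq:K}
4\,\bigl(F + K(2\lambda + \mu)\bigr) \leq 2^{(K-1)/3},
\end{equation}
then there is a $\xi$ such that $W_\xi$ has no border that is longer than $uz$.
\end{lemma}

\begin{proof}
We choose $\xi$ uniformly at random. For $1 \leq j \leq K$, let $e_j = |uz| + (j-1)\lambda + 1$. The letter $W_\xi[e_j]$ depends only on $\xi_j$, and the two values of $\xi_j$ give different letters. Every other letter of $W_\xi$ depends on at most one bit of $\xi$.

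\medskip\noindent
\emph{Claim}: If $e_k \leq \ell < |W_\xi|$, then $W_\xi$ has a border of length $\ell$ with probability at most $2^{-(k-1)/3}$.

\smallskip\noindent
\emph{Proof of the Claim}: Let $d = |W_\xi| - \ell$. A border of length $\ell$ makes $d$ a period of $W_\xi$. For $d < \lambda$, this contradicts $\kappa_r(u) \geq 2$, so we can assume that $d \geq \lambda$. The border requires
\[
W_\xi[e_j] = W_\xi[e_j + d] \qquad \text{for } 1 \leq j \leq k .
\]
Position $e_j + d$ lies to the right of the $j^{\text{th}}$ $x$-factor. It lies in the $y$-factor controlled by $\xi_j$ for at most one $j$, because $e_j + d$ moves to the right as $j$ grows, while this factor moves to the left. Thus, for at least $k-1$ indices $j$, the letter $W_\xi[e_j+d]$ is constant or depends on a single bit $\xi_{g(j)}$ with $g(j) \neq j$.

On these indices, consider the graph with the edges $\{j,g(j)\}$. None of its subgraphs has more edges than vertices, so it is $3$-colourable. Hence, it has an independent set $I$ with $|I| \geq (k-1)/3$. Once the bits outside of $I$ are fixed, the required equations leave at most one value for each bit in $I$. \hfill (\emph{Claim})

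\medskip
We now write the length of a potential border as $\ell = |uz| + t$ with $t \geq 1$, and we distinguish three ranges.

\medskip\noindent
\textbf{Short borders ($t \leq 15\lambda^2$):} Note that $|v| > 2r$. Let $v_t$ be $v$ without its last $t$ letters. If some $W_\xi$ has a border of length $|uz|+t$, then one of the words $uz$ and $v_t$ is a suffix of the other.

Assume that this holds for two values $t < t'$ from this range, and let $s$ be the shorter of the words $uz$ and $v_{t'}$. Then $s$ is a suffix of both $v_t$ and $v_{t'}$. Therefore, $s$ has the period $t'-t \leq r$. If $s = uz$, then $\kappa_r(u) \leq 1$, and if $s = v_{t'}$, then $\kappa_r(v) \leq 2$. Both are excluded, so at most one $t$ from this range is possible.

For this $t$, the border requires $W_\xi[e_1]$ to be the $t^{\text{th}}$ letter from the end of $v$. This has probability at most $1/2$.

\medskip\noindent
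\textbf{Medium borders ($t > 15\lambda^2$ and $\ell < |u| + K\lambda$):} The claim applies with $k = \lceil t/\lambda \rceil \geq 15\lambda+1$, and each $k$ accounts for at most $\lambda$ values of $t$. The total probability is at most
\[
\lambda \sum_{k \geq 15\lambda+1} 2^{-(k-1)/3} < 5\lambda\, 2^{-5\lambda} < \tfrac14 .
\]

\noindent
\textbf{Long borders ($\ell \geq |u| + K\lambda$):} Such a border contains $X = x_{\xi_1}\cdots x_{\xi_K}$, so $X$ occurs again $|W_\xi| - \ell$ positions further to the right. The $2^K$ possible words $X$ are distinct. Hence, $X$ occurs in $m$ or in $v$ with probability at most $F2^{-K}$.

If the second occurrence is neither inside $m$ nor inside $v$, then it starts in $X$, in the last $K\lambda$ positions of $m$, or in a $y$-factor. This leaves at most $K(2\lambda+\mu)$ values of $\ell$, and the claim applies to each of them with $k = K$. By~\eqref{eq:K}, the total probability for this range is at most $1/4$.

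\medskip
The three probabilities add up to less than $1$.
\end{proof}

\subsection{Types and Switches}\label{sec:switches}

We need two pumps that can play the roles of $x_0,y_0$ and $x_1,y_1$, and that can be paid for by deleting other pumps. Example~\ref{ex:threshold} shows that we may also have to keep one side unchanged. We therefore consider two kinds of \emph{families} of pumps at a nonterminal $A$.
\begin{itemize}
\item The \emph{full family} consists of all pumps at $A$.
\item A \emph{one-sided family} is given by a non-empty word $p$ and a side (left or right), which is called \emph{passive}. It consists of the pumps at $A$ whose passive half belongs to $p^*$. The other side is called \emph{active}.
\end{itemize}
Every family is closed under composition. With the encoding from the proof of Lemma~\ref{lem:normal}, it is an effectively context-free language. For a set $\tau$ of pumps at $A$, let $\langle\tau\rangle$ be the set of their compositions, including the empty one.

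\begin{lemma}\label{lem:types}
Every family $\fam$ is the union of finitely many sets, called \emph{types}, each of which is defined by a computable semilinear condition on the weight. Every type $\tau$ has the following properties.
\begin{enumerate}
\item If one pump of $\tau$ has a non-empty left (right) half, then all of them do.
\item For every $\pi \in \langle\tau\rangle$, one can compute a number $j(\pi)$ such that the following holds for all $K \geq 1$. If $\pi_1,\ldots,\pi_q \in \tau$ and $q > j(\pi)K$, then there is a $\rho \in \fam$ with
\[
\psi(\pi_1) + \cdots + \psi(\pi_q) = K\psi(\pi) + \psi(\rho) .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The set $V = \psi(\fam)$ is effectively semilinear, contains $0$ and is closed under addition. We split each of its linear sets $b + \sum_i \mathbb{N}p_i$ according to which of the vectors $p_i$ are used. In this way, $V$ becomes a finite union of sets
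\[
V' = t + \sum_{i \in I} \mathbb{N}p_i, \qquad \text{where } t = b + \sum_{i \in I} p_i .
\]
For each $V'$, the pumps of $\fam$ with weight in $V'$ form a type $\tau$. All vectors of $V'$ have the same non-zero coordinates as $t$, which proves the first statement.

Let $v = t + \sum_{i \in I} n_i p_i \in V'$, and let $j \geq 2$ be larger than all $n_i$. Then
\[
jt - v = (j-2)b + \Bigl(b + \sum_{i \in I} (j-1-n_i)p_i\Bigr) \in V .
\]
By adding such equations, we see that for every $\pi \in \langle\tau\rangle$ there is a $j = j(\pi)$ with $jt - \psi(\pi) \in V$. It can be found by search. Finally, let $\sigma = \psi(\pi_1) + \cdots + \psi(\pi_q)$. Then $\sigma - (q-1)t \in V'$, and thus
\[
\sigma - K\psi(\pi) = \bigl(\sigma - (q-1)t\bigr) + (q-1-jK)\,t + K\bigl(jt - \psi(\pi)\bigr) \in V . \qedhere
\]
\end{proof}

Fix a type $\tau$ and a side. The halves of the pumps from $\langle\tau\rangle$ on this side form a submonoid $H$ of $\Sigma^*$. There are two possibilities.

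If any two words of $H$ are comparable in the prefix order, then $xy = yx$ for all $x,y \in H$. Hence, $H \subseteq t^*$ for some word $t$, and we call $H$ \emph{periodic}.

Otherwise, there is a shortest word $z$ such that $za$ and $zb$ are prefixes of words from $H$ for two different letters $a$ and $b$. We call $z$ the \emph{stem} of $H$. By minimality, every word of $H$ of length at least $|z|$ begins with $z$. We take two pumps whose halves begin with $za$ and $zb$, and we compose them in both orders. This gives two pumps $\pi_0,\pi_1 \in \langle\tau\rangle$ of equal weight, whose halves on the chosen side have the longest common prefix $z$. The pair $(\pi_0,\pi_1)$ is called a \emph{switch}, and the common length $\lambda > |z|$ of these two halves is its \emph{width}.

All these objects are computable. By Lemma~\ref{lem:cited}, we can decide whether some pump of $\tau$ has its half in a given regular language. This suffices to test whether $H$ is periodic, and whether a given word is a prefix of a word from $H$. The rest is exhaustive search.

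We now fix two constants. Let us say that $r$ is \emph{large for $H$} if either $H \subseteq t^*$ with $|t| \leq r$, or we have chosen a switch for $H$ whose width satisfies $15\lambda^2 \leq r$.
\begin{itemize}
\item Let $r_0 \geq 1$ be large for the left halves of every type of every full family. Let it also be large for the right halves of these types, which we read \emph{from right to left}.
\item Let $r_1 \geq r_0$ be large for the active halves (read from left to right) of every type of every one-sided family with $|p| \leq r_0$.
\end{itemize}
We shall use these choices in the following form.
\begin{quote}
$(*)$\quad If $r$ is large for $H$ and $x \in H$ is not an $r$-block, then $H$ has a chosen switch, its stem $z$ satisfies $|z| < r$, and $x$ begins with $z$.
\end{quote}
Let $N$ be the largest number of types of any of these finitely many families. Let $J \geq 1$ be an upper bound on $j(\pi_0)$ for all chosen switches.

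\subsection{Finding Pumps}\label{sec:finding}

A set of \emph{marks} in a word $w$ is a set of positions $t_1 < t_2 < \cdots < t_Z$ such that no factor $w[t_i..t_{i+1}]$ is an $r_1$-block. A factor with two marks is therefore neither an $r_1$-block nor an $r_0$-block. By Lemma~\ref{lem:blocks}, a factor $x$ with three marks satisfies $\kappa_{r_0}(x) \geq 3$.

\begin{lemma}\label{lem:finding}
There is a computable polynomial $Z(k)$ with the following property. If a word has $Z(k)$ marks, then each of its derivation trees contains $k$ non-overlapping pumps at one nonterminal that are arranged in one of the following ways.
\begin{description}
\item[(Nested)] The pumps lie on one path. None of their halves is an $r_0$-block, and each pump has a half with two marks. The words $u$ and $v$ to the left and to the right of the outermost pump satisfy $\kappa_{r_0}(u), \kappa_{r_0}(v) \geq 3$.
\item[(Parallel)] The pumps lie in disjoint subtrees, and each half has two marks. Each pump has three marks to its left and a mark to its right.
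\item[(One-sided)] The pumps follow each other directly on one path, and they belong to a one-sided family with $|p| \leq r_0$. Each active half has two marks, and it has two marks to its left and a mark to its right.
\end{description}
\end{lemma}

\begin{proof}
We set
\begin{gather*}
E = nr_0(k+3), \qquad g = n(k+1)+2, \qquad Q = 4gE, \qquad h = 4(n+2),\\
Z_0 = 2Q^{h+1}+2, \qquad Z(k) = nkZ_0 .
\end{gather*}
We divide the marks into $nk$ batches of $Z_0$ consecutive marks, and we consider the forks with respect to one batch at a time. The \emph{route} of a mark is the sequence of directions taken at the forks on the path from the root to this mark. Whenever the path turns left at a fork, a mark of the batch lies to its right, and vice versa.

Different marks of a batch have different routes. There are at most $1 + 2Q^{h+1} < Z_0$ routes of length at most $Q$ with at most $h$ changes of direction. Hence, every batch has a route that is longer than $Q$ or that has more than $h$ changes.

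\medskip\noindent
\textbf{Case 1: every batch has a route with more than $h$ changes.} We cut such a route into $n+2$ pieces, each of which contains both directions at least twice. This gives nodes $\nu_0,\ldots,\nu_{n+2}$ on a path, such that each context from $\nu_{i-1}$ to $\nu_i$ has two marks of the batch in either half. Two of the nodes $\nu_2,\ldots,\nu_{n+2}$ have the same label. They delimit a pump with two marks in either half, and the subtree of this pump has four marks of the batch on either side. The pumps obtained for different batches therefore lie in disjoint subtrees. Among these $nk$ pumps, $k$ are at the same nonterminal. This is the parallel arrangement.

\medskip\noindent
\textbf{Case 2: some route is longer than $Q$.} One direction occurs at least $2gE$ times. Hence, there are $gE$ consecutive contexts on a path, each of which has two marks on the same side. We call this side active and the other side passive. We combine the contexts into $g$ groups of $E$ consecutive ones.

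Assume first that no group has an $r_0$-block as its passive half. Then no half of any group is an $r_0$-block. We discard the two outermost groups. The remaining groups are delimited by more than $n(k+1)$ nodes, so $k+1$ of these nodes have the same label. They delimit $k$ pumps in the nested arrangement. The bounds on $u$ and $v$ follow from Lemma~\ref{lem:blocks} and the two discarded groups.

Now assume that the passive half of some group has a period $d \leq r_0$. We classify the $E+1$ nodes that delimit the contexts of this group. A node is classified by its label, and by the number of passive letters between the top of the group and this node, modulo $d$. There are at most $nr_0$ classes, so one class contains $k+3$ nodes. They delimit $k+2$ consecutive pumps. The passive halves of these pumps have lengths divisible by $d$, and together they form a word with period $d$. Thus, they all belong to $p^*$ for one word $p$ of length $d$. If we discard the first and the last pump, we obtain the one-sided arrangement.
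\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded}}

\noindent\textbf{Choice of the constants:} Let $c$ be given by Lemma~\ref{lem:normal} for $r = r_1$. For $K \geq 1$, we set
\[
k = N(JK+1), \qquad Z = Z(k), \qquad D_0 = 20c(Z+1) + 4k + 2c .
\]
These numbers are polynomials in $K$, whereas $r_0$, $r_1$, $c$ and the chosen switches do not depend on $K$. We can therefore fix $K \geq r_0$ such that~\eqref{eq:K} holds with $F = 2D_0(c+K\lambda)$ for every chosen switch. Here, $\lambda$ is the width of the switch and $\mu$ is the length of its halves on the other side. Let $D \geq D_0$ be such that $D \geq D_0 + K(\lambda+\mu)$ for every chosen switch.

Let $w \in L$. If $\kappa_{r_1}(w) \leq 2Z+2$, then $w \in B_{c,D}$, and we set $w' = w$. In the following, we assume that $\kappa_{r_1}(w) > 2Z+2$.

\medskip\noindent
\textbf{Step 1 (reducing the number of blocks):} Let $\alpha$ be the shortest prefix and $\omega$ the shortest suffix of $w$ with $\kappa_{r_1}(\alpha) = \kappa_{r_1}(\omega) = Z+1$. By our assumption, they do not overlap. Lemma~\ref{lem:normal} gives a permutation $\bar{w} \in L$ of $w$ with prefix $\alpha$, suffix $\omega$ and $\kappa_c(\bar{w}) \leq 20c(Z+1)$.

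Let $t_1 = 1$, and let $t_{i+1}$ be the least position such that $\bar{w}[t_i..t_{i+1}]$ is not an $r_1$-block. Since $\kappa_{r_1}(\alpha) = Z+1$, the marks $t_1,\ldots,t_Z$ exist and lie in $\alpha$. The prefix $\gamma = \bar{w}[1..t_Z]$ satisfies $\kappa_{r_1}(\gamma) \leq Z$, so $\omega$ is not a factor of $\gamma$. This yields the following criterion.
\begin{quote}
$(**)$\quad If a non-empty prefix of $\gamma$ is a suffix of some word that ends with $\omega$, then it is a border of $w$.
\end{quote}
Indeed, such a word is a prefix of $\alpha$ and a suffix of $\omega$.

\medskip\noindent
\textbf{Step 2 (replacing pumps by a marker):} We apply Lemma~\ref{lem:finding} to a derivation tree of $\bar{w}$. In the one-sided arrangement, let $\fam$ be the one-sided family given by the lemma. Otherwise, let $\fam$ be the full family at the given nonterminal. More than $JK$ of the $k$ pumps have the same type $\tau$ of $\fam$, and we call them \emph{selected}. The \emph{leading} pump is the outermost selected pump in the nested arrangement, and the leftmost one in the parallel arrangement. In the one-sided arrangement, it is the selected pump with the leftmost active half.

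Let $(\pi_0,\pi_1)$ be a chosen switch for $\tau$; we specify below which one. By Lemma~\ref{lem:types}, the total weight of the selected pumps is $K\psi(\pi_0) + \psi(\rho)$ for some $\rho \in \fam$. By Lemma~\ref{lem:normal}, we can assume that both halves of $\rho$ belong to $B_{c,c}$. This replacement does not change a half from $p^*$ with $|p| \leq r_0$, so we still have $\rho \in \fam$.

For $\xi \in \{0,1\}^K$, we delete all selected pumps, and we insert a composition of $\pi_{\xi_1},\ldots,\pi_{\xi_K},\rho$ in place of the leading pump. The result $W_\xi$ belongs to $L$. It is a permutation of $w$, since $\psi(\pi_0) = \psi(\pi_1)$.

The deletions cut $\bar{w}$ in at most $4k$ places. Apart from the halves of the $K$ pumps $\pi_{\xi_i}$, the word $W_\xi$ therefore consists of at most $D_0$ many $c$-blocks. In particular, $W_\xi \in B_{c,D}$. Moreover, the words $u$, $m$ and $v$ that we define below belong to $B_{c,D_0}$. By Lemma~\ref{lem:blocks}, any two of them have at most $2D_0(c+K\lambda)$ factors of length $K\lambda$ in total, so~\eqref{eq:K} is satisfied.

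It remains to find a $\xi$ such that all borders of $W_\xi$ are borders of $w$.

\medskip\noindent
\textbf{Step 3a (the one-sided arrangement):} The active half of the leading pump is not an $r_1$-block. By $(*)$, the active halves of $\langle\tau\rangle$ have a chosen switch with some stem $z$, and the leading active half begins with $z$. We use this switch, and we denote its active halves by $x_0$ and $x_1$.

We compose $\pi_{\xi_1},\ldots,\pi_{\xi_K},\rho$ from the outside inwards if the active side is the left one, and from the inside outwards otherwise. In both cases, the active half of the composition begins with $x_{\xi_1}\cdots x_{\xi_K}$.

On the passive side, we have only deleted and inserted powers of $p$ within one factor from $p^*$, and the total length is the same as before. Thus, this factor is unchanged. Consequently,
\[
W_\xi = u\, x_{\xi_1}\cdots x_{\xi_K}\, v ,
\]
where $u$ is the prefix of $\bar{w}$ that precedes the leading active half, and $v$ does not depend on $\xi$. All active halves end before $t_Z$. Hence, $uz$ is a prefix of $\gamma$, and $v$ ends with $\omega$. In particular, $\kappa_{r_1}(v) \geq 3$. Since $u$ has two marks, we also have $\kappa_{r_1}(u) \geq 2$.

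By Lemma~\ref{lem:marker} with $r = r_1$, $\mu = 0$ and $m = \eword$, there is a $\xi$ such that all borders of $W_\xi$ are prefixes of $uz$. By $(**)$, they are borders of $w$.

\medskip\noindent
\textbf{Step 3b (the nested and the parallel arrangement):} No half of the leading pump is an $r_0$-block, so $(*)$ applies to both sides. There is a chosen switch for the left halves, with some stem $z$, and there is one for the right halves. Let $z'$ be the reversal of the stem of the latter. Then the left half of the leading pump begins with $z$, and its right half ends with $z'$.

We compose $\pi_{\xi_1},\ldots,\pi_{\xi_K},\rho$ from the outside inwards. For either switch, this gives
\[
W_\xi = u\; x_{\xi_1}\cdots x_{\xi_K}\; m\; y_{\xi_K}\cdots y_{\xi_1}\; v ,
\]
where $x_i$ and $y_i$ are the halves of $\pi_i$. Here, $u$ is the prefix of $\bar{w}$ to the left of the leading pump, and $v$ is what remains of the suffix to its right. These two words do not depend on the choice of the switch. We make four observations.
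\begin{enumerate}
\item Every $W_\xi$ begins with $uz$ and ends with $z'v$. Indeed, by Lemma~\ref{lem:types}, the words $x_i$ and $y_i$ are non-empty. Hence, both halves of the composition of $\pi_{\xi_1},\ldots,\pi_{\xi_K}$ have length at least $K \geq r_0 > |z|,|z'|$. As this composition belongs to $\langle\tau\rangle$, its left half begins with $z$ and its right half ends with $z'$.
\item The word $uz$ is a prefix of $\gamma$. This is clear if the right half of the leading pump has a mark. Otherwise, its left half has two marks. These delimit a factor of length more than $r_1 > |z|$, so $uz$ ends before the second of them.
\item The word $z'v$ is a suffix of a word that ends with $\omega$. In the nested arrangement, $z'v$ is a suffix of $\bar{w}$. In the parallel arrangement, all selected pumps end before $t_Z$, so $v$ itself ends with $\omega$.
\item We have $\kappa_{r_0}(u), \kappa_{r_0}(v) \geq 3$. In the nested arrangement, this is part of Lemma~\ref{lem:finding}. In the parallel arrangement, $u$ has three marks and $v$ ends with $\omega$.
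\end{enumerate}
If $|uz| \leq |z'v|$, then we use the switch for the left halves and apply Lemma~\ref{lem:marker} with $r = r_0$. Otherwise, we use the switch for the right halves and apply the lemma to the reversed words. In both cases, there is a $\xi$ such that no border of $W_\xi$ is longer than $\min\{|uz|,|z'v|\}$. Every border of $W_\xi$ is then a prefix of $uz$ and a suffix of $z'v$. By $(**)$, it is a border of $w$.

\medskip
In all arrangements, $w' = W_\xi$ has the required properties. Since all constants are computable from the grammar, this completes the proof. \qed

\section{Conclusions and Open Problems}

For context-free grammars, the existence of an unbordered word is decidable, while the existence of a bordered word is not. Theorem~\ref{thm:main} also makes it decidable whether a grammar generates an unbordered word whose letter counts satisfy a given Presburger formula. In particular, the lengths of the unbordered words of a context-free language form a computable, ultimately periodic set.

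We have not analysed the running time of the algorithm, and we know no upper bound that matches Theorem~\ref{thm:lower}. Is the existence of an unbordered word in $\npclass$? A positive answer would follow if there were always an unbordered word whose derivation has a compressed representation of polynomial size. The constants in our proof are far too large to show this.

The border of decidability lies between context-free and EDT0L languages, and we do not know on which side the multiple context-free languages fall. Finally, one can ask whether a grammar generates a Lyndon word. Lemma~\ref{lem:marker} does not apply directly to this question, since a random marker only ensures that a prefix differs from a suffix, and not that it is lexicographically smaller.

\end{document}
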